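# Brane actions for non-coherent ∞-operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** The brane action of Toën, Mann–Robalo and Pourcelot turns the spaces of extensions of a coherent ∞-operad into an algebra in cospans of spaces. We prove that after stabilization, every unital ∞-operad has a genuine, non-lax action of this kind. We also classify all its algebras in cospans of a presentable stable ∞-category. The Goodwillie tower interpolates between the stable and unstable statements: a homological condition on extensions in arities at most $k$ gives a unique action of the whole operad at the $k$-th stage. For every $k$, this fails at the next stage.

## 1. Introduction

**The brane action.** Let $\mathcal O$ be a unital ∞-operad. An *extension* of an operation $\sigma\colon(x_1,\dots,x_n)\to y$ is an operation with one more input, which gives back $\sigma$ when a unit is inserted there. Extensions form a space $\operatorname{Ext}(\sigma)$, and composition provides a cospan

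$$\coprod_{i=1}^n\operatorname{Ext}(\mathrm{id}_{x_i})\longrightarrow\operatorname{Ext}(\sigma)\longleftarrow\operatorname{Ext}(\mathrm{id}_y).\tag{1}$$

We call the spaces $\operatorname{Ext}(\mathrm{id}_x)$ the *branes* of $\mathcal O$. A reduced operad has a single brane, the space $\mathcal O(2)$.

The operad is *coherent* [HA, Definition 3.3.1.9] if its unary operations are invertible and the cospans (1) compose by pushout. The branes then form an $\mathcal O$-algebra in $\operatorname{Cospan}(\mathcal S)$. This is due to Toën [T] and Mann–Robalo [MR] for reduced operads, and to Pourcelot [P, Theorem A] in general.

**The role of coherence.** Coherence is restrictive: it already fails for the product $\mathbb E_2\times\mathbb E_2$. Without the pushout condition, the existing constructions give only a lax algebra, see [T], [Ke] and [P, §2.6]. This cannot be avoided if the cospans (1) are prescribed in every arity.

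We therefore keep the branes and the units, and let the other middle terms change. Let $\Phi\colon\mathcal S\to\mathcal C$ preserve finite colimits. A *brane action in $\mathcal C$* is an $\mathcal O$-algebra in $\operatorname{Cospan}(\mathcal C)$, with middle terms $W(\sigma)$, together with compatible maps $\Phi\operatorname{Ext}(\sigma)\to W(\sigma)$ that are invertible for units and identities (definition 2.5).

### Main results

**Brane actions along the Goodwillie tower.** For $1\le k\le\infty$, we say that $\mathcal O$ is *$k$-additive* if the left leg of (1) induces an isomorphism

$$\bigoplus_{i=1}^n\widetilde H_*(\operatorname{Ext}(\mathrm{id}_{x_i});\mathbb Z)\longrightarrow\widetilde H_*(\operatorname{Ext}(\sigma);\mathbb Z)\tag{2}$$

for every operation of arity $n\le k$. Coherent operads are ∞-additive. Every unital operad with invertible unary operations is 1-additive.

Let $\mathcal S\to P_k\mathcal S$ be the $k$-th Goodwillie approximation of the ∞-category of spaces. It is an unpointed version of Heuts's construction [He], defined in section 3.

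**Theorem A.** *Let $\mathcal O$ be a unital ∞-operad.*

1. *Let $1\le k<\infty$. Then $\mathcal O$ is $k$-additive if and only if it has a brane action in $P_k\mathcal S$ given in arities $\le k$ by the cospans (1). In that case the space of all brane actions in $P_k\mathcal S$ is contractible, and for $\sigma$ of any arity*
$$W(\sigma)\simeq\lim_{|I|\le k}\operatorname{Ext}(\sigma|_I)\quad\text{in }P_k\mathcal S.$$
*Here $\sigma|_I$ is obtained by inserting units at the inputs outside $I$.*
2. *If $\mathcal O$ is ∞-additive and its branes are simply connected, then the space of its brane actions in $\mathcal S$ is contractible.*

**The stable brane action.** At the bottom of the tower, no hypothesis is needed. For a color $x$, put $B(x)=\operatorname{colim}_{f\colon x\to z}\operatorname{Ext}(f)$, where $f$ runs over the ∞-category of unary operations out of $x$. If unary operations are invertible, then $B(x)=\operatorname{Ext}(\mathrm{id}_x)$.

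**Theorem B.** *For every unital ∞-operad $\mathcal O$, the spectra $\Sigma^\infty_+B(x)$ form an $\mathcal O$-algebra in $\operatorname{Cospan}(\mathrm{Sp})$. An operation with inputs $x_1,\dots,x_n$ acts by a cospan with middle term*

$$\Sigma^\infty_+B(x_1)\times_{\mathbb S}\cdots\times_{\mathbb S}\Sigma^\infty_+B(x_n).$$

*This algebra is initial among those receiving a map from $\Sigma^\infty_+\operatorname{Ext}$. For coherent $\mathcal O$, it is the stabilization of Pourcelot's action.*

For reduced $\mathcal O$, the right leg is the diagonal. The $i$-th left leg is the identity on the $i$-th factor, and on the $j$-th factor it is constant at the binary operation $\sigma|_{\{j,i\}}$.

Theorem B is part of a classification, which theorem 5.2 gives for all unital operads. The reduced case reads as follows.

**Theorem C.** *Let $\mathcal O$ be reduced and let $\mathcal C$ be presentable and stable. An $\mathcal O$-algebra in $\operatorname{Cospan}(\mathcal C)$ is the same as an object $D$ together with a factorization $\mathcal O(2)\otimes D\to A\to D$ of the projection. The underlying object is $A$.*

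For the associative operad this is known in another form. Algebras in spans are 2-Segal objects by Stern [St] (see also Penney [Pe]), and Dyckerhoff–Jasso–Walde classified these in stable ∞-categories [DJW, Theorem 4.27].

**Optimality.** One would like every unital operad to have a brane action in $\mathcal S$ itself. This is false, and the stage of the tower in theorem A cannot be improved.

**Theorem D.**

1. *Let $k\ge1$ and $n\ge3$. There is a reduced operad that agrees with $\mathbb E_n$ in arities $\le k+1$, hence is $k$-additive, and has no brane action in $P_{k+1}\mathcal S$ or in $\mathcal S$.*
2. *If a reduced operad $\mathcal O$ has a brane action in $\mathcal S$, then $\dim_F\widetilde H_*(\mathcal O(2);F)\le1$ for every field $F$.*

By contrast, every $\Sigma_2$-space $K$ is the brane of a reduced operad, namely $N\mapsto\operatorname{Map}_{\Sigma_2}(N^2\setminus\Delta,K)$, and theorem B applies to all of these.

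**Organization of the paper.** Section 2 describes algebras in cospans as functors on an ∞-category of operations. Section 3 constructs $P_k\mathcal S$. Theorem A is proved in section 4, theorems B and C in section 5, and theorem D in section 6. Section 7 gives operations on mapping spaces.

**Notations and conventions.** We follow [HTT] and [HA].

- Mapping spaces are written $\mathcal C(x,y)$. A functor is *right exact* if it preserves finite colimits. Kan extensions are pointwise.
- We fix a small unital ∞-operad $\mathcal O$, with underlying ∞-category $\mathcal U$. It is *reduced* if $\mathcal U\simeq *$.
- We let $\mathcal E$ be its symmetric monoidal envelope. Objects are finite lists of colors, and $\oplus$ is concatenation. *Operations* are the morphisms whose target is a single color.
- Unitality means that the empty list is initial. We write $e_X\colon\emptyset\to X$.
- For a subset $A$ of the entries of $X$, the corresponding sublist is $X_A$. Inserting units gives a map $X_A\to X$. By construction of $\mathcal E$,

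$$\mathcal E(X',X\oplus Z)\simeq\coprod_A\mathcal E(X'_A,X)\times\mathcal E(X'_{A^c},Z).\tag{3}$$

## 2. Algebras in cospans

We start, like Mann–Robalo, from twisted arrows in $\mathcal E$, and then eliminate the monoidal structure. The result is a version of Hoang's twisted arrow ∞-category of an operad [Ho]. We prove the properties that we need.

### 2.1. Twisted arrows

Let $\mathcal T$ be the symmetric monoidal ∞-category of twisted arrows of $\mathcal E$, with morphisms $f\to bfa$. This is opposite to the convention of [P]. Morphisms $f\colon X\to Y$ and $g\colon Y\to Z$ give a square in $\mathcal T$:

$$Q(f,g)\colon\qquad\begin{array}{ccc}\mathrm{id}_Y&\to&f\\ \downarrow&&\downarrow\\ g&\to&gf.\end{array}$$

Let $\mathcal C$ have finite colimits. We use the following universal property, see [MR, Corollary 2.1.3], [HHLN, Theorem 2.18] and [P, §2.1]: *the space of $\mathcal O$-algebras in $\operatorname{Cospan}(\mathcal C)$ is the space of symmetric monoidal functors $\mathcal T\to(\mathcal C,\sqcup)$ sending every $Q(f,g)$ to a pushout.*

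Let $\mathcal M$ be the ∞-category of lists $(g_1,\dots,g_n;j)$ in $\mathcal T^\otimes$ with a marked entry $j$, whose morphisms preserve the marking. Let $\mathcal W^+$ be its localization at the inert morphisms.

By the construction of the cocartesian structure [HA, §2.4.3], lax symmetric monoidal functors $\mathcal T\to(\mathcal C,\sqcup)$ are the same as functors $\mathcal W^+\to\mathcal C$. The underlying functor is the restriction along the essentially surjective functor $\mathcal T\to\mathcal W^+$. The lax structure comes from the morphisms $g\simeq(g,g';1)\to g\oplus g'$.

**Lemma 2.1.** *For $f\colon X\to Y$ and $g\colon X'\to Y'$, the space $\mathcal W^+(f,g)$ is the disjoint union, over subsets $A$ of the entries of $X'$, of the spaces of triples*

$$a\colon X'_A\to X,\qquad b\colon Y\oplus X'_{A^c}\to Y',\qquad b\circ(fa\oplus\mathrm{id})\simeq g.$$

*The summand with $A^c=\emptyset$ is $\mathcal T(f,g)$. Morphisms of $\mathcal T$ act on either side by composition with $a$ and $b$. The morphism $g\to g\oplus g'$ acts by $b\mapsto b\oplus g'$.*

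*Proof.* Let $c_f\colon\mathcal T^\otimes\to\mathcal M$ send a list $\vec h$ to $(f,\vec h)$, with $f$ marked. Let $R_f\colon\mathcal M\to\mathcal S$ be the left Kan extension along $c_f$ of the constant functor $*$.

The empty list is terminal in $\mathcal T^\otimes$, and the maps to it are inert. So if $V\colon\mathcal M\to\mathcal S$ inverts inert morphisms, then $Vc_f$ is constant and $\operatorname{Map}(R_f,V)\simeq V(f)$.

The value $R_f(g_1,\dots,g_n;j)$ is the classifying space of the ∞-category of maps $(f,\vec h)\to(\vec g;j)$. Consider the full subcategory where the map from $\vec h$ to $\vec g$ is the identity of $\langle n\rangle$ on indices. Its inclusion has a left adjoint, given by cocartesian transport of $\vec h$ to $\langle n\rangle$. This subcategory is

$$\{h\in\mathcal T,\ f\oplus h\to g_j\}\times\prod_{l\ne j}\mathcal T_{/g_l}.$$

The slices are weakly contractible, and an inert morphism of $\mathcal M$ forgets some of them. Hence $R_f$ inverts inert morphisms, and the Yoneda lemma gives

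$$\mathcal W^+(f,g)\simeq R_f(g)\simeq\operatorname*{colim}_{h\in\mathcal T^{\mathrm{op}}}\mathcal T(f\oplus h,g).$$

This is natural in $f,g\in\mathcal T$. The morphism $g\to g\oplus g'$ acts by $h\mapsto h\oplus g'$.

For $h\colon Z\to Z'$, the space $\mathcal T(f\oplus h,g)$ is the fiber at $g$ of the composition map

$$\mathcal E(X',X\oplus Z)\times\mathcal E(Y\oplus Z',Y')\longrightarrow\mathcal E(X',Y').$$

Colimits of spaces commute with taking this fiber, and the colimit of the left side over $h$ is a coend. By (3), the first factor is a sum of corepresentable functors of $Z$. The coend is therefore $\coprod_A\mathcal E(X'_A,X)\times\mathcal E(Y\oplus X'_{A^c},Y')$. ∎

### 2.2. The ∞-category of operations

**Definition 2.2.** Let $\mathcal W\subset\mathcal W^+$ be the full subcategory on operations, and $\mathcal W_{\le k}$ the one on operations of arity $\le k$.

Let $\sigma\colon x\oplus Z\to y$ be an operation whose $i$-th input is $x$, and let $\tau$ have output $x$. The transformation $g\to g\oplus\mathrm{id}_Z$ has a naturality square at $\mathrm{id}_x\to\tau$. Pasting it with $Q(\tau\oplus\mathrm{id}_Z,\sigma)$ gives the *composition square*

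$$\begin{array}{ccc}\mathrm{id}_x&\to&\tau\\ \downarrow&&\downarrow\\ \sigma&\to&\sigma\circ_i\tau.\end{array}\tag{4}$$

For $\tau=e_x$, we call it the *unit square* of $(\sigma,i)$. An *algebra* is a functor $\mathcal W\to\mathcal C$ sending all composition squares to pushouts. Maps of algebras are natural transformations.

**Proposition 2.3.** *The space of $\mathcal O$-algebras in $\operatorname{Cospan}(\mathcal C)$ is equivalent to the space of algebras $\mathcal W\to\mathcal C$.*

*Proof.* Write a morphism $g$ of $\mathcal E$ as a sum $\bigoplus_j\tau_j$ of operations. Given an operation $\sigma$, sort the triples of lemma 2.1 according to where $b$ sends the output of $\sigma$. This gives

$$\coprod_j\mathcal W(\sigma,\tau_j)\simeq\mathcal W^+(\sigma,g).$$

So every functor on $\mathcal W$ has a left Kan extension to $\mathcal W^+$. A functor $V$ on $\mathcal W^+$ is such an extension exactly when the maps $\coprod_jV(\tau_j)\to V(g)$ are invertible. By [HTT, Proposition 4.3.2.15], functors $\mathcal W\to\mathcal C$ are thus the same as symmetric monoidal functors $\mathcal T\to\mathcal C$.

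Fix such a functor $V$. Call a morphism $f$ of $\mathcal E$ *good* if $V$ sends $Q(f,g)$ to a pushout for all $g$. The naturality square in definition 2.2 is always sent to a pushout. Decomposing $g$ into operations, we see that the morphisms $\tau\oplus\mathrm{id}_Z$ are good for all $Z$ if and only if all squares (4) with this $\tau$ are sent to pushouts.

Every morphism is a composite of equivalences and morphisms $\tau\oplus\mathrm{id}_Z$. It remains to show that good morphisms compose. Consider

$$\begin{array}{ccccc}\mathrm{id}&\to&f_2&\to&f_2f_1\\ \downarrow&&\downarrow&&\downarrow\\ g&\to&gf_2&\to&gf_2f_1.\end{array}\tag{5}$$

If $f_1$ is good, the right square is sent to a pushout, because pasting $Q(f_1,f_2)$ on top of it gives $Q(f_1,gf_2)$. The left square is $Q(f_2,g)$ and the outer one is $Q(f_2f_1,g)$. The claim follows by pasting. ∎

### 2.3. Inserting units

An operation $\sigma$ with set of inputs $N$ defines a cube $I\mapsto\sigma|_I$ in $\mathcal W$, contravariant in $I\subset N$.

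**Lemma 2.4.**

1. *For $k\ge0$, the right Kan extension of $V\colon\mathcal W_{\le k}\to\mathcal C$ is $\sigma\mapsto\lim_{|I|\le k}V(\sigma|_I)$, provided these limits exist.*
2. *Let $i\in I\subset N$. Pasting the unit square of $(\sigma,i)$ with the square formed by $\sigma\to\sigma|_{N\setminus i}$ and $\sigma|_I\to\sigma|_{I\setminus i}$ gives the unit square of $(\sigma|_I,i)$.*

*Proof.* Define the *support* of a morphism $(A,a,b)\colon\sigma\to\rho$ as the set of inputs of $\sigma$ hit by $a$. Its size is at most the arity of $\rho$. By lemma 2.1 and unitality, the map $\mathcal W(\sigma|_I,\rho)\to\mathcal W(\sigma,\rho)$ is the inclusion of the components with support contained in $I$.

Consider the functor $I\mapsto(\sigma\to\sigma|_I)$ from subsets of size $\le k$, ordered by reverse inclusion, to $\sigma\downarrow\mathcal W_{\le k}$. By the above, it is left adjoint to taking supports. Restriction along a left adjoint preserves limits of diagrams, which proves 1.

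The same observation shows that $\mathrm{id}_x\to e_x$ is an epimorphism. A square with this top edge is therefore determined by its left and bottom edges. In 2, both squares have bottom edge $\sigma|_I\to\sigma|_{I\setminus i}$ and left edge $(\{i\},\mathrm{id},\sigma|_I)$. ∎

### 2.4. Extensions and brane actions

By lemma 2.1, the functor $z\mapsto e_z$ identifies $\mathcal U$ with $\mathcal W_0:=\mathcal W_{\le0}$. For $\sigma\colon X\to y$, the space $\mathcal W(e_z,\sigma)$ is the fiber of $\mathcal E(z\oplus X,y)\to\mathcal E(X,y)$ at $\sigma$. Hence $\mathcal W_0\downarrow\sigma$ is the ∞-category of extensions of $\sigma$ (compare [P, §2.2 and §5]).

We let $\operatorname{Ext}(\sigma)$ be its classifying space. In other words, $\operatorname{Ext}\colon\mathcal W\to\mathcal S$ is the left Kan extension of the constant functor $*$ on $\mathcal W_0$. In particular $\operatorname{Ext}(e_x)\simeq *$.

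The maps induced by (4) compose an extension with $\sigma$ or $\tau$. So $\mathcal O$ is coherent exactly when $\mathcal U$ is an ∞-groupoid and $\operatorname{Ext}$ is an algebra. Proposition 2.3 thus recovers Pourcelot's theorem.

**Definition 2.5.** Let $\Phi\colon\mathcal S\to\mathcal C$ be right exact. A *brane action* in $\mathcal C$ is an algebra $W$ with a map $\eta\colon\Phi\operatorname{Ext}\to W$ that is invertible at all $e_x$ and all $\mathrm{id}_x$. It is *given by the cospans (1) in arities $\le k$* if $\eta$ is invertible on $\mathcal W_{\le k}$.

For $\Phi=\mathrm{id}_{\mathcal S}$, the map $\eta$ is no extra structure. Every algebra with $W(e_x)\simeq *$ receives a unique map from $\operatorname{Ext}$.

**Lemma 2.6.** *The operad is $k$-additive if and only if $C_*\operatorname{Ext}\colon\mathcal W\to D(\mathbb Z)$ sends the unit squares in $\mathcal W_{\le k}$ to pushouts.*

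*Proof.* Let $\widetilde C(\sigma)$ be the fiber of $C_*\operatorname{Ext}(\sigma)\to\mathbb Z$. Consider

$$\bigoplus_{j\ne i}\widetilde C(\mathrm{id}_{x_j})\longrightarrow\operatorname{cofib}\big(\widetilde C(\mathrm{id}_{x_i})\to\widetilde C(\sigma)\big)\longrightarrow\widetilde C(\sigma|_{N\setminus i}).$$

The first map is invertible exactly when (2) is an isomorphism for $\sigma$. The second is invertible exactly when the unit square is sent to a pushout. The composite is the map (2) for $\sigma|_{N\setminus i}$. Induct on the arity. ∎

## 3. The Goodwillie tower of the ∞-category of spaces

Heuts [He] constructs Goodwillie towers of pointed compactly generated ∞-categories. We need a variant without base points or finiteness conditions, and give complete proofs.

### 3.1. Higher stability

An *$N$-cube* is a functor on the poset of subsets of a finite set $N$. A *punctured cube* is defined on the nonempty subsets. A diagram on an upward closed family of subsets is *strongly cocartesian* if all its two-dimensional faces are pushouts.

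Fix $1\le k<\infty$. Let $\operatorname{Cube}(\mathcal C)$ and $\operatorname{Cube}^\circ(\mathcal C)$ be the ∞-categories of strongly cocartesian cubes and punctured cubes with $|N|=k+1$.

**Definition 3.1.** An ∞-category $\mathcal C$ with finite colimits is *$k$-stable* if the restriction $\operatorname{Cube}(\mathcal C)\to\operatorname{Cube}^\circ(\mathcal C)$ is an equivalence.

Stable ∞-categories are 1-stable.

**Lemma 3.2.** *Let $\mathcal C$ be $k$-stable.*

1. *Strongly cocartesian $(k+1)$-cubes are limit diagrams.*
2. *(Cancellation.) Cobase change along any map is conservative. Hence, if the second of two adjacent squares and their composite are pushouts, so is the first.*
3. *$\mathcal C$ is $(k+1)$-stable.*
4. *For any finite $N$, a strongly cocartesian diagram on the subsets $J$ with $|N\setminus J|\le k$ has a right Kan extension to an $N$-cube, which is strongly cocartesian. Every strongly cocartesian $N$-cube arises in this way.*
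5. *Every right exact functor $\Phi\colon\mathcal S\to\mathcal C$ inverts integral homology isomorphisms.*

*Proof.* 1. Apply full faithfulness of the restriction to maps out of constant cubes.

2\. Given $A\to A'$ and $B\in\mathcal C_{A/}$, form the strongly cocartesian cube generated by $k+1$ copies of $B\to B\sqcup_AA'$. A map under $A$ that becomes invertible under $A'$ induces an equivalence of the associated punctured cubes. It is then invertible by 1. For the second claim, apply this to the map from the pushout of the first square to its last vertex.

3\. Let $N=N'\sqcup\{n\}$ with $|N'|=k+1$. A strongly cocartesian $N$-cube is a map between two $N'$-cubes that are limit diagrams, so it is a limit diagram. Restriction to punctured $N$-cubes is therefore fully faithful.

Now let $Y$ be a strongly cocartesian punctured $N$-cube. By $k$-stability, its restriction to subsets of $N'$ extends to a strongly cocartesian $N'$-cube, compatibly with the map to $Y(-\cup n)$. This completes $Y$ to an $N$-cube.

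Write $(J;i,j)$ for the face starting at $J$ in directions $i,j$. Only the faces $(\emptyset;i,n)$ remain to be checked. Choose $j\in N'\setminus i$. Pasting $(\emptyset;i,n)$ with $(\{n\};i,j)$ gives the same square as pasting $(\emptyset;i,j)$ with $(\{j\};i,n)$. The last three faces are pushouts, so the first is one by cancellation.

4\. Use descending induction on $|J|$ and transitivity of Kan extensions. When $|N\setminus J|=m>k$, the subsets strictly containing $J$ form a punctured $m$-cube. By 3, $\mathcal C$ is $(m-1)$-stable. By 1, its strongly cocartesian completion is its limit cone.

5\. The mapping cone $K$ of a homology isomorphism $u$ is acyclic, so $\Sigma K\simeq *$. The map $*\to\Sigma K$ is a cobase change of $K\to *$, so $\Phi$ inverts $K\to *$ by 2. It then inverts $*\to K$, which is a cobase change of $u$. Apply 2 again. ∎

### 3.2. Construction of the tower

Let $\mathcal C$ have finite colimits and a terminal object $*$. For a finite set $U$, write $U\cdot X$ for the coproduct of $U$ copies of $X$. The join is $U\star X=X\sqcup_{U\cdot X}U\cdot *$.

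Let $\mathcal C'\subset\operatorname{Cube}^\circ(\mathcal C)$ consist of the diagrams with value $*$ on singletons. It has a terminal object and is closed under pointwise pushouts. The diagram $U\mapsto U\cdot X$ is left Kan extended from singletons, so it has a contractible space of maps to every object of $\mathcal C'$. In particular, $U\mapsto U\cdot *$ is initial in $\mathcal C'$.

The functor $L\colon\mathcal C\to\mathcal C'$ with $LX(U)=U\star X$ is right exact and preserves $*$. Define

$$P_k\mathcal C=\operatorname{colim}\big(\mathcal C\xrightarrow{L}\mathcal C'\xrightarrow{L}\mathcal C''\to\cdots\big).$$

It has finite colimits, and $\mathcal C\to P_k\mathcal C$ is right exact.

**Proposition 3.3.**

1. *$P_k\mathcal C$ is $k$-stable.*
2. *Every right exact functor from $\mathcal C$ to a $k$-stable ∞-category extends to a right exact functor on $P_k\mathcal C$.*
3. *For $X\in\mathcal C$, the functor $Y\mapsto(P_k\mathcal C)(X,Y)$ on $\mathcal C$ is Goodwillie's $k$-excisive approximation of $\mathcal C(X,-)$.*

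*Proof.* 1. We adapt a construction of Rezk [R]. For $Y\in\operatorname{Cube}^\circ(\mathcal C)$, any subset $J$ and any nonempty subset $U$, put

$$Z_J(U)=Y(J\cup U)\ \sqcup_{\coprod_{s\in U}Y(J\cup s)}\ U\cdot *.$$

Each of the three terms is strongly cocartesian in $U$ for fixed $J$, and in $J$ for fixed $U$. Also $Z_J(\{s\})\simeq *$. So $Y\mapsto Z$ is a functor $\operatorname{Cube}^\circ(\mathcal C)\to\operatorname{Cube}(\mathcal C')$.

Suppose that $Y(J)$ is defined, either because $J\ne\emptyset$ or because $Y$ comes from $\operatorname{Cube}(\mathcal C)$. The maps out of $Y(J)$ then induce a natural map $LY(J)\to Z_J$. It is invertible, since $Y(J\cup U)$ is the pushout of the $Y(J\cup s)$ under $Y(J)$.

Thus $Y\mapsto Z$ is a diagonal filler of the square

$$\begin{array}{ccc}\operatorname{Cube}(\mathcal C)&\to&\operatorname{Cube}(\mathcal C')\\ \downarrow&&\downarrow\\ \operatorname{Cube}^\circ(\mathcal C)&\to&\operatorname{Cube}^\circ(\mathcal C').\end{array}$$

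The same holds at every stage, so the vertical maps induce an equivalence on sequential colimits. Since the diagrams involved are finite, these colimits are $\operatorname{Cube}(P_k\mathcal C)$ and $\operatorname{Cube}^\circ(P_k\mathcal C)$.

2\. Let $\Phi\colon\mathcal C\to\mathcal D$ be the functor. A cube or punctured cube in a slice $\mathcal D_{/d}$ is one in $\mathcal D$ with a map from its last vertex to $d$. So slices of $\mathcal D$ are $k$-stable. Replacing $\mathcal D$ by $\mathcal D_{/\Phi(*)}$, we may assume that $\Phi$ preserves $*$. It then induces $P_k\mathcal C\to P_k\mathcal D$.

A strongly cocartesian cube with value $*$ on singletons is the same as its initial vertex. Hence $\mathcal D\simeq\mathcal D'$ by $k$-stability, and $\mathcal D\simeq P_k\mathcal D$.

3\. For $Z\in\mathcal C'$, the pushout defining the join gives $\mathcal C'(LX,Z)\simeq\lim_U\mathcal C(X,Z(U))$. So for $F=\mathcal C(X,-)$, the effect of $L$ on mapping spaces is Goodwillie's map

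$$F(Y)\longrightarrow T_kF(Y)=\lim_UF(U\star Y).$$

As $L$ commutes with joins, iteration gives $\operatorname{colim}_jT_k^jF$. This is the definition of $P_kF$ [G3, §1]. ∎

In particular, $(P_k\mathcal S)(*,Y)$ is the Taylor approximation $P_k(\mathrm{id})(Y)$ of the identity. We will need Goodwillie's estimate, from [G2, Theorem 2.3] and [G3, §1]: *if $Y$ is $c$-connected with $c\ge1$, then*

$$Y\to P_k(\mathrm{id})(Y)\ \text{ is }\ ((k+1)c+1)\text{-connected}.\tag{6}$$

## 4. Extension from low arities

### 4.1. Algebras in a $k$-stable ∞-category

Let $\mathcal C$ be $k$-stable. The key observation is that cancellation reduces all compositions to insertions of units.

**Lemma 4.1.**

1. *A functor $\mathcal W\to\mathcal C$ sending unit squares to pushouts is an algebra.*
2. *A map of algebras that is invertible at all $e_x$ and $\mathrm{id}_x$ is invertible.*

*Proof.* 1. In the language of the proof of proposition 2.3, the morphisms $e_x\oplus\mathrm{id}_Z$ are good. So are their composites $e_X$. Given any $f\colon X\to Y$, take $f_1=e_X$ and $f_2=f$ in (5), so that $f_2f_1=e_Y$. The right and outer squares are sent to pushouts. By cancellation, so is the left one. Thus $f$ is good.

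2\. Let $W\to W'$ be the map and $\sigma\colon X\to y$ an operation. By the square $Q(e_X,\sigma)$, the cobase change of $W(\sigma)\to W'(\sigma)$ along $\coprod_iW(\mathrm{id}_{x_i})\to\coprod_iW(e_{x_i})$ is the equivalence $W(e_y)\to W'(e_y)$. Apply cancellation. ∎

**Theorem 4.2.** *Restriction is an equivalence from algebras $\mathcal W\to\mathcal C$ to functors $\mathcal W_{\le k}\to\mathcal C$ sending unit squares to pushouts. Its inverse is right Kan extension.*

*Proof.* By lemma 2.4(2) and pasting, a functor sending unit squares to pushouts also sends the two-dimensional faces of the cubes $I\mapsto\sigma|_I$ to pushouts, wherever it is defined.

For an algebra $W$, the cubes $I\mapsto W(\sigma|_I)$ are therefore strongly cocartesian. Lemma 3.2(4), applied with $J=N\setminus I$, gives $W(\sigma)\simeq\lim_{|I|\le k}W(\sigma|_I)$. By lemma 2.4(1), $W$ is the right Kan extension of its restriction.

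Conversely, let $V\colon\mathcal W_{\le k}\to\mathcal C$ send unit squares to pushouts. For every $\sigma$, the diagram of the $V(\sigma|_I)$ with $|I|\le k$ is strongly cocartesian. By the same two lemmas, $V$ has a right Kan extension $W$, and all cubes $I\mapsto W(\sigma|_I)$ are strongly cocartesian.

Now consider

$$\begin{array}{ccccc}W(\mathrm{id}_{x_i})&\to&W(\sigma)&\to&W(\sigma|_{\{i\}})\\ \downarrow&&\downarrow&&\downarrow\\ W(e_{x_i})&\to&W(\sigma|_{N\setminus i})&\to&W(\sigma|_\emptyset).\end{array}$$

The right square is a pushout because the cube is strongly cocartesian. The outer square is a pushout because it comes from a unit square in $\mathcal W_{\le1}$. By cancellation, the left square is a pushout, and $W$ is an algebra by lemma 4.1(1). We conclude by [HTT, Proposition 4.3.2.15]. ∎

### 4.2. Proof of theorem A

*Part 1.* Assume that $\mathcal O$ is $k$-additive. Let $\Phi\colon\mathcal S\to\mathcal C$ be any right exact functor to a $k$-stable ∞-category, for instance $\mathcal S\to P_k\mathcal S$.

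By lemmas 2.6 and 3.2(5), $\Phi\operatorname{Ext}$ sends the unit squares in $\mathcal W_{\le k}$ to pushouts. By theorem 4.2, the right Kan extension $W$ of $\Phi\operatorname{Ext}|_{\mathcal W_{\le k}}$ is an algebra. It is given by the stated formula, and the unit $\eta\colon\Phi\operatorname{Ext}\to W$ is invertible on $\mathcal W_{\le k}$.

Every algebra $W'$ is right Kan extended from $\mathcal W_{\le k}$. Hence $\eta$ induces an equivalence

$$\operatorname{Map}(W,W')\simeq\operatorname{Map}(\Phi\operatorname{Ext},W').$$

So every brane action receives a unique map from $(W,\eta)$. This map is invertible by lemma 4.1(2), and the space of brane actions is contractible.

Conversely, suppose that a brane action in $P_k\mathcal S$ is given by (1) in arities $\le k$. The ∞-category $D(\mathbb Z)$ is $k$-stable by lemma 3.2(3). So $C_*$ extends to a right exact functor on $P_k\mathcal S$, by proposition 3.3(2). Then $C_*\operatorname{Ext}$ agrees with an algebra on $\mathcal W_{\le k}$, and $\mathcal O$ is $k$-additive by lemma 2.6.

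*Part 2.* By (2), every $\operatorname{Ext}(\sigma)$ is connected with $H_1=0$. Let $W(\sigma)$ be its plus construction, which is simply connected. The plus construction is a localization of $\mathcal S$ that preserves homology and fixes simply connected spaces.

By lemmas 2.6 and 4.1(1), $C_*W\simeq C_*\operatorname{Ext}$ is an algebra. A homology pushout square of simply connected spaces is a pushout, so $W$ is a brane action.

Let $W'$ be another one. The map $W'(\sigma)\to W'(e_y)\simeq *$ is a cobase change of the 2-connected map $\coprod_i\operatorname{Ext}(\mathrm{id}_{x_i})\to\coprod_i*$. Hence $W'(\sigma)$ is simply connected, and $\operatorname{Ext}\to W'$ factors uniquely through $W$. The map $W\to W'$ is a homology isomorphism by lemma 4.1(2) in $D(\mathbb Z)$. It is therefore an equivalence. ∎

## 5. The stable brane action

In this section $\mathcal O$ is any unital ∞-operad, and $\mathcal C$ is presentable and stable. Algebras are closed under fibers and extensions in $\operatorname{Fun}(\mathcal W,\mathcal C)$.

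The restriction $V\mapsto V_0$ to $\mathcal W_0\simeq\mathcal U$ has a left adjoint $l$ and a right adjoint $r$, both fully faithful. By lemma 2.4(1), $rD(\sigma)$ is the value of $D$ at the output of $\sigma$. It is an algebra, as it inverts the horizontal maps of (4).

Put $\overline V=\operatorname{fib}(V\to rV_0)$. This construction is right adjoint to the inclusion of the functors vanishing on $\mathcal W_0$. The same holds for functors on $\mathcal W_{\le1}$.

### 5.1. Algebras with trivial units

**Lemma 5.1.** *There is an equivalence $F\mapsto F^\oplus$ from $\operatorname{Fun}(\mathcal U^{\mathrm{op}},\mathcal C)$ to the algebras vanishing on $\mathcal W_0$, with $F^\oplus(\mathrm{id}_x)=F(x)$. For any $V\colon\mathcal W\to\mathcal C$ vanishing on $\mathcal W_0$,*

$$\operatorname{Map}(V,F^\oplus)\simeq\operatorname{Map}\Big(x\mapsto\operatorname*{colim}_{f\in\mathcal U_{x/}}V(f),\ F\Big).$$

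*Proof.* Let $\iota\colon\operatorname{Tw}(\mathcal U)\to\mathcal W_{\le1}$ be the canonical functor. For unary operations $f\colon x\to z$ and $g$, lemma 2.1 gives a decomposition

$$\mathcal W(f,g)\simeq\operatorname{Tw}(\mathcal U)(f,g)\sqcup\mathcal W(e_z,g),$$

natural in $g\in\operatorname{Tw}(\mathcal U)$. Hence right Kan extension along $\iota$ satisfies $\iota_*G(f)\simeq G(f)\times\iota_*G(e_z)$.

Consider $\iota^*$ on the functors $\mathcal W_{\le1}\to\mathcal C$ vanishing on $\mathcal W_0$. It is conservative, and its right adjoint is $G\mapsto\overline{\iota_*G}$. The counit is invertible by the previous formula. So $\iota^*$ is an equivalence onto $\operatorname{Fun}(\operatorname{Tw}(\mathcal U),\mathcal C)$.

By theorem 4.2, algebras vanishing on $\mathcal W_0$ correspond to the functors $G$ inverting all the maps $\mathrm{id}_x\to f$.

The source functor $s\colon\operatorname{Tw}(\mathcal U)\to\mathcal U^{\mathrm{op}}$ is a cocartesian fibration. Its fiber $\mathcal U_{x/}$ has the initial object $\mathrm{id}_x$. Therefore $s_!G(x)=\operatorname{colim}_{\mathcal U_{x/}}G$, and $s^*$ is fully faithful with image exactly these functors $G$. This defines $F^\oplus$.

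Finally, $F^\oplus$ is right Kan extended from $\mathcal W_{\le1}$. Hence

$$\operatorname{Map}(V,F^\oplus)\simeq\operatorname{Map}(\iota^*V,s^*F)\simeq\operatorname{Map}(s_!\iota^*V,F).\qquad∎$$

### 5.2. Classification

For $D\colon\mathcal U\to\mathcal C$, define $\kappa D\colon\mathcal U^{\mathrm{op}}\to\mathcal C$ by

$$\kappa D(x)=\operatorname*{colim}_{f\colon x\to z}\operatorname{fib}\big(lD(f)\to D(z)\big).$$

Here $lD(f)$ is the colimit, over the extensions of $f$, of the value of $D$ at the new color.

**Theorem 5.2.** *The ∞-category of algebras $\mathcal W\to\mathcal C$ is equivalent to that of triples*

$$D\colon\mathcal U\to\mathcal C,\qquad F\colon\mathcal U^{\mathrm{op}}\to\mathcal C,\qquad\kappa D\to F.$$

*An algebra $W$ corresponds to $D(x)=W(e_x)$ and $F(x)=\operatorname{fib}(W(\mathrm{id}_x)\to W(e_x))$. The algebra $\operatorname{Br}(D)$ corresponding to $(D,\kappa D,\mathrm{id})$ is initial among algebras under $lD$.*

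*Proof.* A functor $V\colon\mathcal W\to\mathcal C$ determines a triple $(V_0,\overline V,\overline{lV_0}\to\overline V)$. Conversely, take a triple $(D,V',\overline{lD}\to V')$ with $V'_0=0$, and form the pushout $V=lD\sqcup_{\overline{lD}}V'$.

These constructions are inverse to each other. In one direction, the pushout is an extension of $rD$ by $V'$, so $V_0\simeq D$ and $\overline V\simeq V'$. In the other, the maps $\overline{lV_0}\to lV_0$ and $\overline V\to V$ have the same cofiber $rV_0$, so they form a pushout square.

Since $rD$ is an algebra, $V$ is an algebra if and only if $V'$ is one. By lemma 5.1, this means that $V'=F^\oplus$, and maps $\overline{lD}\to F^\oplus$ are the same as maps $\kappa D\to F$. This proves the classification.

A map of triples out of $(D,\kappa D,\mathrm{id})$ is determined by its first component. So for every algebra $W$,

$$\operatorname{Map}(\operatorname{Br}(D),W)\simeq\operatorname{Map}(D,W_0)\simeq\operatorname{Map}(lD,W).\qquad∎$$

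### 5.3. Proof of theorems B and C

*Proof of theorem B.* Take $\mathcal C=\mathrm{Sp}$ and let $D$ be constant at $\mathbb S$. Then $lD=\Sigma^\infty_+\operatorname{Ext}$, and $W=\operatorname{Br}(D)$ is the initial algebra under it.

For a unary operation $f\colon x\to z$, the map $W(e_x)\to W(e_z)$ is invertible. By the unit square, so is $W(\mathrm{id}_x)\to W(f)$. The colimit over $\mathcal U_{x/}$ of the maps $\Sigma^\infty_+\operatorname{Ext}(f)\to W(f)$ is thus a map

$$\Sigma^\infty_+B(x)\longrightarrow W(\mathrm{id}_x)$$

over $\mathbb S$. On fibers it is the identity of $\kappa D(x)$, so it is an equivalence.

The formula for $W(\sigma)$ is lemma 2.4(1) with $k=1$, which applies by theorem 4.2. If $\mathcal O$ is coherent, then $\Sigma^\infty_+\operatorname{Ext}$ is already an algebra, so it equals $W$. ∎

*Proof of theorem C.* For reduced $\mathcal O$, we have $\kappa D=\operatorname{fib}(\mathcal O(2)\otimes D\to D)$. By stability, taking fibers over $D$ identifies factorizations $\mathcal O(2)\otimes D\to A\to D$ with maps $\kappa D\to F$. Apply theorem 5.2 and proposition 2.3. ∎

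## 6. Optimality

### 6.1. Proof of theorem D(1)

We use coskeleta of unital ∞-operads, constructed by Dubey–Liu [DL, §5] and Krannich–Kupers [KK]: *for a reduced operad $\mathcal P$ and $m\ge1$, there is a map of reduced operads $\mathcal P\to R_m\mathcal P$, invertible in arities $\le m$, such that insertion of units gives equivalences*

$$R_m\mathcal P(N)\simeq\lim_{I\subset N,\ |I|\le m}R_m\mathcal P(I).$$

Consider $\phi\colon\mathbb E_n\to\mathcal O=R_{k+1}\mathbb E_n$. The two operads have the same spaces of extensions in arities $\le k$. As $\mathbb E_n$ is coherent [HA, Theorem 5.1.1.1], $\mathcal O$ is $k$-additive.

Fix $\sigma\in\mathbb E_n(N)$ with $|N|=k+1$. Put

$$Y=\operatorname{Ext}_{\mathbb E_n}(\sigma),\qquad Y'=\operatorname{Ext}_{\mathcal O}(\phi\sigma),\qquad d=(k+1)(n-2)+1.$$

**Lemma 6.1.** *The map $\pi_dY\to\pi_dY'$ is not injective.*

*Proof.* The $(k+2)$-cube of the spaces $\mathcal O(I)$, for $I\subset N\sqcup\{+\}$, is cartesian. Taking fibers in the direction $+$ gives

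$$Y'\simeq\lim_{I\subsetneq N}\operatorname{Ext}_{\mathbb E_n}(\sigma|_I).$$

The space $\operatorname{Ext}_{\mathbb E_n}(\sigma|_I)$ is the complement in $\mathbb R^n$ of the centers of the disks indexed by $I$. This cube of complements is equivalent to the cube $I\mapsto\bigvee_IS^{n-1}$ with its collapse maps.

The collapse maps have compatible sections. Taking fibers one direction at a time, we find that $\pi_d$ of the total fiber is

$$\bigcap_{i\in N}\ker\Big(\pi_dY\to\pi_d\bigvee_{N\setminus i}S^{n-1}\Big).$$

This subgroup of $\pi_dY$ therefore dies in $Y'$. It contains the iterated Whitehead product of the $k+1$ sphere inclusions, which is nonzero by Hilton's theorem [Hi]. ∎

Suppose that $\mathcal O$ has a brane action $W$ along $\Phi\colon\mathcal S\to P_{k+1}\mathcal S$. The constructions of section 2 are natural in the operad, so we obtain maps

$$\Phi\operatorname{Ext}_{\mathbb E_n}\longrightarrow\phi^*\Phi\operatorname{Ext}_{\mathcal O}\longrightarrow\phi^*W.$$

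The composite is a map of algebras over $\mathbb E_n$, invertible at the unit and the identity. By lemma 4.1(2), it is invertible. Thus $\Phi Y\to\Phi Y'$ has a retraction.

By proposition 3.3(3), the canonical map $Y\to P_{k+1}(\mathrm{id})(Y)$ then factors through $Y'$. By (6), this map is $((k+2)(n-2)+1)$-connected, hence injective on $\pi_d$ since $n\ge3$. This contradicts lemma 6.1.

A brane action in $\mathcal S$ would induce one in $P_{k+1}\mathcal S$, so there is none in $\mathcal S$ either. ∎

### 6.2. Proof of theorem D(2)

The obstruction is a form of the Arnold relation. Let $W$ be a brane action in $\mathcal S$, and put $K=\mathcal O(2)\simeq W(\mathrm{id})$. We may assume that $K$ is nonempty. All coefficients are in $F$.

Let $E\to K$ be the family with fiber $W(\mu)$ over $\mu$. The two left legs and the right leg of the cospans give maps $j_1,j_2,j_0\colon K\times K\to E$ over $K$. Restricting $\mu$ to its first or second input gives $q_1,q_2\colon E\to K\times K$. Since $\mathcal O(1)\simeq *$, lemma 2.1 and naturality of $\eta$ give

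$$q_ij_i\simeq q_ij_0\simeq\mathrm{id},\qquad q_1j_2(\mu,v)=(\mu,\mu),\qquad q_2j_1(\mu,v)=(\mu,t\mu),$$

where $t$ is the transposition.

The unit squares exhibit $q_1$ as the cobase change of the projection $K\times K\to K$ along $j_2$. By Mayer–Vietoris, $\ker q_{1*}\subset\operatorname{im}j_{2*}$. Since $q_2j_2\simeq\mathrm{id}$, the map $(q_{1*},q_{2*})$ is injective. Applying it to both sides, we see that for all $x,u\in\widetilde H_*(K)$,

$$j_{0*}(x\times u)=j_{1*}(x\times u)+j_{2*}(x\times u).$$

For homogeneous $a,b\in H^*(K)$, put

$$\alpha=q_1^*(1\times a-a\times1),\qquad\beta=q_2^*(1\times b-t^*b\times1).$$

Then $j_2^*\alpha=0$ and $j_1^*\beta=0$. Consequently $j_0^*(\alpha\beta)$ vanishes on $x\times u$. For homogeneous $x$ and $u$, expanding this product gives

$$a(x)\,b(u)=\pm\,(t^*b)(x)\,a(u).$$

If $x$ and $u$ were linearly independent, we could choose $a$ and $b$ with $a(x)=b(u)=1$ and $a(u)=0$. This contradicts the equation. ∎

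## 7. Applications

As in [T] and [P, §6.2], mapping the branes into a target turns cospans into spans. For commutative targets, this now works for every unital operad.

**Corollary 7.1.** *Let $\mathcal X$ be an ∞-topos, and let $X=\Omega^\infty A$ for a spectrum object $A$ of $\mathcal X$. For every unital ∞-operad $\mathcal O$, the objects $\operatorname{Map}(B(x),X)$ form an $\mathcal O$-algebra in $\operatorname{Span}(\mathcal X)$.*

*Proof.* The functor $M\mapsto\Omega^\infty(A^M)$ sends finite colimits of spectra to limits, and $\Sigma^\infty_+B(x)$ to $\operatorname{Map}(B(x),X)$. Apply it to theorem B. ∎

In derived stacks, this covers abelian varieties, algebraic tori and the stacks $B^m\mathbb G_m$. For example, $\operatorname{Map}(S^1\times S^1,X)$ is an algebra over $\mathbb E_2\times\mathbb E_2$ in spans, although this operad has no brane action in $\mathcal S$ by theorem D(2).

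The higher stages of the tower allow non-commutative targets.

**Corollary 7.2.** *Let $\mathcal O$ be $k$-additive with $k<\infty$, and assume that its branes are finite complexes. For every space $Y$, the spaces $\operatorname{Map}(\operatorname{Ext}(\mathrm{id}_x),P_k(\mathrm{id})(Y))$ form an $\mathcal O$-algebra in $\operatorname{Span}(\mathcal S)$.*

*Proof.* Apply $(P_k\mathcal S)(-,Y)$ to theorem A. This functor sends finite colimits to limits, and sends the point to $P_k(\mathrm{id})(Y)$ by proposition 3.3(3). ∎
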